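# Two primes suffice: just infinite groups with prescribed first $L^2$-Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaikin-Zapirain and Kionke proved that a finitely generated residually-$p$ just infinite group has $b_1^{(2)}=0$, and asked what happens for a finite set of primes. We show that with any two primes, every real number $\beta\ge 0$ occurs as $b_1^{(2)}$. Our examples are hereditarily just infinite torsion groups, and they all have the same profinite completion. In particular, $b_1^{(2)}$ is not a profinite invariant of finitely generated residually finite groups. For one prime, we extend the vanishing theorem to groups with fewer than continuum many normal subgroups.

## 1. Introduction

An infinite group is *just infinite* if its non-trivial normal subgroups have finite index. It is *hereditarily just infinite* if all its finite-index subgroups are just infinite. A *residual chain* is a descending chain of finite-index normal subgroups with trivial intersection.

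### Previous results

Kionke and Schesler [KS] constructed $d$-generated, residually finite, hereditarily just infinite torsion groups with $b_1^{(2)}>d-1-\varepsilon$. Their construction uses infinitely many primes and does not prescribe the value of $b_1^{(2)}$.

Jaikin-Zapirain and Kionke [JK, Theorem 1.1] proved that a finitely generated residually-$p$ just infinite group has $b_1^{(2)}=0$. They asked [JK, Question 1] whether a finitely generated hereditarily just infinite group with $b_1^{(2)}>0$ can be residually-$P$ for a finite set of primes $P$. Kammeyer and Kionke [KK] ask for an example whose whole profinite completion involves only finitely many primes.

The number $b_1^{(2)}$ is a profinite invariant of finitely *presented* residually finite groups [BCR]. To my knowledge, the finitely generated case and the two questions above were open.

### New results

**Theorem A (two primes).** *Let $p\ne q$ be primes and let $f\colon\mathbb N\to\mathbb R$ tend to infinity. There is a $2$-generated pro-$\{p,q\}$ group $\mathbf G$ with the following property. For every integer $d\ge2$ and every real $\beta\in[0,d-1)$, there is a $d$-generated residually finite group $\Gamma=\Gamma_{d,\beta}$ such that:*

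1. *$b_1^{(2)}(\Gamma)=\beta$ and $\widehat\Gamma\cong\mathbf G$;*
2. *$\Gamma$ is hereditarily just infinite, and its normal subgroups are totally ordered by inclusion;*
3. *every element of $\Gamma$ has finite order of the form $p^aq^b$;*
4. *$\Gamma$ has a residual chain $(\Gamma_n)$ such that the $q$-part of $[\Gamma:\Gamma_n]$ is at most $f([\Gamma:\Gamma_n])$.*

This answers both questions. The range of $\beta$ is optimal, since a $d$-generated group has $b_1^{(2)}\le d-1$, with equality only if it is free.

**Theorem B (one prime).** *Let $\Gamma$ be a finitely generated, virtually residually-$p$ group with $b_1^{(2)}(\Gamma)>0$. Then the poset of all subsets of $\mathbb N$ embeds in the poset of normal subgroups of $\Gamma$.*

Thus a finitely generated, virtually residually-$p$ group has $b_1^{(2)}=0$ if it has fewer than continuum many normal subgroups, or satisfies either chain condition on normal subgroups. This contains [JK, Theorem 1.1]. Theorem B is proved by iterating the argument of [JK]; the main work lies in Theorem A. Together they locate the exact boundary of the vanishing theorem.

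**Corollary C.** *Consider the set of values of $b_1^{(2)}$ on finitely generated just infinite groups in each of the following classes.*

1. *Residually-$P$ groups, for a non-empty set of primes $P$. The set is $\{0\}$ if $|P|=1$, and $[0,\infty)$ otherwise.*
2. *Groups with a residual chain in which each index $m$ has prime-to-$p$ part at most $f(m)$, for a non-decreasing $f\ge1$. The set is $\{0\}$ if $f$ is bounded, and $[0,\infty)$ otherwise.*

*Proof.* If $f$ is bounded, the prime-to-$p$ parts stabilise, so the group is virtually residually-$p$. Now apply Theorems A and B, noting that $\mathbb Z$ lies in every class. ∎

**Corollary D.** *Among finitely generated residually finite groups, the profinite completion determines neither $b_1^{(2)}$ nor whether it vanishes. It also does not determine the rank gradient $\inf_H (d(H)-1)/[\Gamma:H]$, where $H$ ranges over finite-index subgroups and $d(H)$ is the minimal number of generators.*

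*Proof.* Compare $\Gamma_{2,0}$ and $\Gamma_{4,2}$. The rank gradient of an infinite $d$-generated group lies between $b_1^{(2)}$ and $d-1$. ∎

### Method and credits

A relation $w^n=1$ costs at most $1/n$ in normalised homology, provided $w$ keeps order $n$ in a finite quotient. This principle comes from [Os, SP, LO, BSP, Pa]. Forcing normal generation by power relations with coprime exponents is an idea of Osin and Thom [OT]. Towers of semidirect products are used in [KS].

The new ingredient is a tower built from blocks of defect zero, alternating between $p$ and $q$. Every embedding problem along this tower is controlled by rational homology. This allows many groups to map onto the same tower while we impose relations on them one at a time.

### Notation and quoted results

Write $b_1(H)=\dim H_1(H;\mathbb Q)$, $d_p(H)=\dim H_1(H;\mathbb F_p)$ and $[x,y]=xyx^{-1}y^{-1}$. We use the multiplicativity of $b_1^{(2)}$ in the index, and the following results.

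**(F1)** [EL, Theorem 1.6], see also [JK, Proposition 2.2]. A finitely generated residually-$p$ group $H$ satisfies $b_1^{(2)}(H)\le d_p(H)$.

**(F2)** [Ze]. Finite $p$-groups with a bounded number of generators and bounded exponent have bounded order.

**(F3)** [KS, Lemma 3.1 and its proof], a consequence of Lück approximation. Let $F$ be free of finite rank, and let $(N_n)$ be a descending chain of finite-index normal subgroups with intersection $K$. Then
$$b_1^{(2)}(F/K)=\inf_{R\subseteq K\text{ finite}}\ \lim_{n\to\infty}\frac{b_1(N_n/\langle\!\langle R\rangle\!\rangle)}{[F:N_n]},$$
where $\langle\!\langle R\rangle\!\rangle$ is the normal closure in $F$.

**(F4)** [Ga]. If $F$ is free of rank $d$ and $Q=F/N$ is finite, then $H_1(N;\mathbb Q)\cong\mathbb Q\oplus\mathbb Q[Q]^{d-1}$ as a $Q$-module.

**(F5)** Blocks of defect zero; see [Se, §16.4]. Let $Q$ be finite and $\ell$ a prime. Suppose $e\in\mathbb Q[Q]$ is a sum of distinct central idempotents $e_\chi$ of irreducible characters with $\ell\nmid |Q|/\chi(1)$. Then $e\in\mathbb Z_\ell[Q]$, and the algebra $\mathbb F_\ell[Q]e$ is semisimple.

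## 2. Proof of Theorem B

Let $N\trianglelefteq\Gamma$ be residually-$p$ of finite index. Let $\mathcal M$ be the set of normal subgroups of $\Gamma$ contained in $N$ with $p$-power index in $N$. For $K\trianglelefteq\Gamma$ with $K\le N$, put
$$\rho(K)=\inf\Big\{\frac{d_p(M/K)}{[\Gamma:M]}: K\le M\in\mathcal M\Big\}.$$
By (F1), $\rho(1)\ge b_1^{(2)}(\Gamma)>0$.

**Claim.** *If $\rho(K)>p^{-m}$, there are $w\in N$ and $M\in\mathcal M$ such that $K\le M$, $w^{p^m}\notin M$ and $\rho(K')>0$, where $K'=K\langle\!\langle w^{p^m}\rangle\!\rangle$.*

Whenever $K\le M\in\mathcal M$, the subgroup $M^p[M,M]K\in\mathcal M$ is strictly smaller than $M$. So the groups $N/M$ have unbounded order, and by (F2) unbounded exponent. Choose such an $M$ and an element $w$ of order greater than $p^m$ modulo $M$.

The Frattini series of $N/M$ has factors of exponent $p$. It therefore gives $M^*\in\mathcal M$, containing $M$, modulo which $w$ has order exactly $p^m$.

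Let $K'\le U\in\mathcal M$ and put $U^*=U\cap M^*$. The class of $w^{p^m}$ in $H_1(U^*/K;\mathbb F_p)$ is fixed by $w$, so it has at most $[\Gamma:U^*]/p^m$ conjugates. Using Schreier's inequality in the pro-$p$ completion of $U/K'$, we get
$$\frac{d_p(U/K')}{[\Gamma:U]}\ge\frac{d_p(U^*/K')}{[\Gamma:U^*]}\ge\rho(K)-p^{-m}.$$
This proves the claim.

Apply the claim repeatedly, starting from $K=1$, to obtain elements $r_n=w_n^{p^{m_n}}$ and subgroups $M_n$. Choose $p^{m_n}\ge[N:M_j]$ for all $j<n$. Then $r_n\notin M_n$, while $r_j\in M_n$ for all $j\ne n$. Hence $I\mapsto\langle\!\langle r_n:n\in I\rangle\!\rangle$ is an order embedding. ∎

## 3. Abelian covers

We need the following standard fact.

**Lemma 1.** *Let $N$ be finitely generated and let $\psi\colon N\to A$ be an epimorphism onto a non-zero free abelian group. Let $(A_a)$ be a residual chain in $A$, and put $N(a)=\psi^{-1}(A_a)$. For every character $\theta\colon A\to S^1$,*
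$$\limsup_{a\to\infty}\frac{b_1(N(a))}{[N:N(a)]}\le\dim H_1(N;\mathbb C_\theta).$$
*In particular, the left side is at most $b_1(N)$. If it is positive, then for every $a$, every character of $A/A_a$ occurs in $H_1(N(a);\mathbb C)$.*

*Proof.* By Shapiro's lemma,
$$H_1(N(a);\mathbb C)=\bigoplus_{\eta\in\operatorname{Hom}(A/A_a,S^1)}H_1(N;\mathbb C_\eta).$$
The summands are the eigenspaces of $A/A_a$, so the last assertion follows from the inequality.

Take a presentation of $N$ with $n$ generators. Let $J$ be its Fox matrix over $\mathbb Z[A]$, possibly with infinitely many rows. Then $\dim H_1(N;\mathbb C_\eta)$ equals $n-1-\operatorname{rk}\eta(J)$ for $\eta\ne1$, and $n-\operatorname{rk}\eta(J)$ for $\eta=1$.

Choose a minor $\Delta$ of size $\operatorname{rk}\theta(J)$ with $\theta(\Delta)\neq0$, taking $\Delta=1$ if this rank is zero. If $\eta\ne1$ and $\eta(\Delta)\ne0$, then $\dim H_1(N;\mathbb C_\eta)\le\dim H_1(N;\mathbb C_\theta)$.

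The remaining characters form a closed null set in the torus $\operatorname{Hom}(A,S^1)$. Since $\bigcap A_a=0$, the finite subgroups $\operatorname{Hom}(A/A_a,S^1)$ equidistribute in this torus. So the proportion of exceptional $\eta$ tends to zero, and each contributes at most $n$. ∎

## 4. Towers of finite groups

Fix primes $p\neq q$. Put $\ell_k=p$ for odd $k$ and $\ell_k=q$ for even $k$. Let $\delta_k=2/(k+1)$.

We build finite groups $Q_k$ with abelian normal $\ell_k$-subgroups $V_k$, starting from $Q_0=V_0=1$. Suppose $Q_k$ and $V_k$ are given, and write $\ell=\ell_{k+1}$.

Call an irreducible complex character of $Q_k$ *good* if it is faithful and induced from a linear character of $V_k$. The set of good characters is Galois invariant. Put
$$e_k=\sum_{\chi\text{ good}}e_\chi\in\mathbb Q[Q_k],\qquad \mu_k=\frac{\dim\mathbb Q[Q_k]e_k}{|Q_k|}.$$
For good $\chi$, the number $|Q_k|/\chi(1)=|V_k|$ is prime to $\ell$, so (F5) applies. A *good lattice* is a non-zero indecomposable direct summand $L$ of the module $\mathbb Z_\ell[Q_k]e_k$. Good lattices have the following properties.

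**(L1)** *$L$ is projective, and its non-zero submodules are the $\ell^jL$.* Indeed, $L/\ell L$ is indecomposable by lifting of idempotents, hence simple by (F5). Now use Nakayama's lemma.

**(L2)** *The modules $L\otimes\mathbb Q_\ell$ are exactly the simple $\mathbb Q_\ell[Q_k]e_k$-modules.* This follows from (L1) and the definition.

**(L3)** *$L$ has rank at least $[Q_k:V_k]$, and $Q_k$ acts faithfully on $L/\ell L$.* The character of $L$ is a sum of good characters, which gives the rank bound and faithfulness on $L$. The kernel of the action on $L/\ell L$ is therefore an $\ell$-group. The projective module $L/\ell L$ is free over this kernel, so the kernel is trivial.

Given a good lattice $L$ and $a\ge1$, set
$$V_{k+1}=L/\ell^aL,\qquad Q_{k+1}=V_{k+1}\rtimes Q_k.\tag{1}$$
A *tower of height $k$* is a sequence $Q_0,\dots,Q_k$ built in this way such that $\mu_j>1-\delta_j$ for all $j\le k$. In a tower every $\mu_j$ is positive, so good lattices exist. Since $|Q_j|\ge2^j$, a good lattice for $Q_k$ has rank at least $\max(1,k)$.

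**Lemma 2.** *Consider a tower of height $k$ and a good lattice $L$ for $Q_k$. The normal subgroups of the group $Q_{k+1}$ in (1) are totally ordered. For all large $a$, (1) gives a tower of height $k+1$.*

*Proof.* Write $V=V_{k+1}$. The normal subgroups inside $V$ are the $\ell^jV$, by (L1). A normal subgroup $X\not\le V$ acts non-trivially on $V/\ell V$, by (L3). Hence $X\ge[X,V]=V$. The first assertion follows by induction. It also follows that $\ell^{a-1}V$ is the unique minimal normal subgroup.

For a linear character $\theta$ of $V$, the induced character is therefore good exactly when $\theta$ is non-trivial on $\ell^{a-1}V$ and has trivial stabiliser in $Q_k$. The sum of all the induced characters is the regular character, so $\mu_{k+1}$ is the proportion of such $\theta$.

An element $1\ne x\in Q_k$ fixes a proportion $1/|(x-1)V|\le\ell^{-a}$ of the characters, by (L3). If $L$ has rank $r$, we obtain
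$$\mu_{k+1}\ge1-\ell^{-r}-|Q_k|\ell^{-a}.$$
Finally, $\ell^{-r}\le2^{-\max(1,k)}<\delta_{k+1}$. ∎

Let $G$ be finitely generated, and let $\phi\colon G\to Q_k$ be an epimorphism with kernel $N$. Call $\phi$ *full* if every good character of $Q_k$ occurs in $H_1(N;\mathbb C)$.

An *$L$-lift* of $\phi$ is a homomorphism $\psi\colon G\to L\rtimes Q_k$ that lifts $\phi$ and maps $N$ onto a dense subgroup of $L$. Its reduction modulo $\ell^a$ is an epimorphism onto the group $Q_{k+1}$ in (1).

**Lemma 3.**

(a) *If $\phi$ is full, it has an $L$-lift for every good lattice $L$.*

(b) *If $g\in N$ and $e_k[g]\ne0$ in $H_1(N;\mathbb Q)$, then for some good $L$ there is an $L$-lift $\psi$ with $\psi(g)\neq0$.*

*Proof.* By (L2) and semisimplicity, there is a non-zero equivariant linear map $\alpha\colon H_1(N;\mathbb Q_\ell)\to L\otimes\mathbb Q_\ell$. In case (a) this holds for every good $L$. In case (b) it holds for some good $L$, with $\alpha([g])\neq0$.

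By (L1), after multiplying $\alpha$ by a power of $\ell$, the $\mathbb Z_\ell$-span of $\alpha(N)$ is $L$. Thus $\alpha(N)$ is dense in $L$.

Push out the extension $1\to N\to G\to Q_k\to1$ along $\alpha\colon N\to L$. The resulting extension splits, because $L$ is projective and so $H^2(Q_k;L)=0$. This gives $\psi$ with $\psi|_N=\alpha$. ∎

By (F4), every epimorphism from a free group of rank $d\ge2$ onto $Q_k$ is full. By Lemma 3(a) and induction, **every group in a tower is $2$-generated**.

## 5. Configurations

A *configuration* $C$ of height $k$ consists of a tower of height $k$ and a finite, possibly empty, family of *members*. Member $i$ consists of:

- a free group $F_i$ of finite rank and an epimorphism $\phi_i\colon F_i\to Q_k$, with kernel $N_i$;
- a normal subgroup $K_i\trianglelefteq F_i$ contained in $N_i$;
- a number $s_i>0$, called its *floor*;
- a finite set of *certificates*, which are pairs $(R,t)$ with $R\subseteq K_i$ finite, $t\in\mathbb R$, and
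$$b_1(N_i/\langle\!\langle R\rangle\!\rangle)<t\,|Q_k|.\tag{2}$$

The subgroup $K_i$ records the relations imposed so far. Floors will give lower bounds on $b_1^{(2)}$, and certificates will give upper bounds.

Member $i$ is *full* if $F_i/K_i\to Q_k$ is full. The configuration is *full* if all its members are. Put
$$H_i(C)=e_kH_1(N_i/K_i;\mathbb Q),\qquad h_i(C)=\frac{\dim H_i(C)}{|Q_k|}.$$

A *lift* of $C$ is one good lattice $L$ together with an $L$-lift $\psi_i$ of $F_i/K_i\to Q_k$ for every $i$. Given a lift and $a\ge1$, extend the tower by (1), replace each $\phi_i$ by $\psi_i$ modulo $\ell^a$, and keep all other data. If the result is a configuration, we call it a *child* of $C$.

**For every lift, all sufficiently large $a$ give a child.** The tower condition holds by Lemma 2. Each inequality (2) persists by Lemma 1, applied to $N_i/\langle\!\langle R\rangle\!\rangle$ with $A=\psi_i(N_i)$ and $A_a=A\cap\ell^aL$.

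The *descendants* of $C$ are $C$ itself, its children, their children, and so on. Define
$$\lambda_i(C)=\inf\{h_i(D):D\text{ a descendant of }C\}.$$
Call $C$ *viable* if $\lambda_i(C)>s_i$ for all $i$. Passing to a descendant, or adding a valid certificate, does not decrease any $\lambda_i$.

**Lemma 4.** *Let $C$ be viable.*

(a) *Every child of $C$ is viable and full.*

(b) *If at most one member of $C$ is not full, then $C$ has a lift, and hence a child.*

*Proof.* (a) Viability is clear. Fix the lift defining the child. Apply Lemma 1 to $N_i/K_i$, with $A=\psi_i(N_i)$ and $A_a=A\cap\ell^aL$. Since all large $a$ give children, the upper limit in Lemma 1 is at least $\lambda_i(C)|Q_k|>0$.

So for every $a$, every linear character of $V_{k+1}=A/A_a$ occurs in the first homology of the new kernel. By Frobenius reciprocity, every irreducible character induced from $V_{k+1}$ occurs there too.

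(b) If $C$ is full, use Lemma 3(a). Otherwise let $i$ be the member that is not full. Since $h_i(C)>0$, Lemma 3(b) gives it an $L$-lift for some $L$. Lemma 3(a) gives $L$-lifts for the other members. ∎

**Lemma 5.** *Let $i$ be a member of a configuration $C$.*

(a) *Let $w\in F_i$, and let $n$ be the order of $\phi_i(w)$. Replacing $K_i$ by $K_i\langle\!\langle w^n\rangle\!\rangle$ decreases $\lambda_i$ by at most $1/n$ and decreases no other $\lambda_j$.*

(b) *Suppose $C$ is viable and full. Let $K_i^*=\bigcap_DN_i(D)$, the intersection over all descendants $D$ of $C$. Replacing $K_i$ by $K_i^*$ gives a viable full configuration.*

We call these operations *imposing $w^n$* and *saturating*.

*Proof.* In both cases, any descendant $D'$ of the new configuration becomes a descendant $D$ of $C$ when the old $K_i$ is restored. Clearly $h_j(D')=h_j(D)$ for $j\ne i$. Let $Q$ be the top group of $D$ and let $N=N_i(D)$.

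(a) The image of $w$ in $Q$ has order $n$ and fixes the class of $w^n$ in $H_1(N/K_i;\mathbb Q)$. The conjugates of this class therefore span a space of dimension at most $|Q|/n$. Hence $h_i(D')\ge h_i(D)-1/n$.

(b) Suppose some $g\in K_i^*$ had a non-zero component in $H_i(D)$. By Lemma 4(a), $D$ is full. So Lemma 3 gives a lift of $D$ with $\psi_i(g)\ne0$. Then $g$ survives in the corresponding child for large $a$, contrary to $g\in K_i^*$.

Hence $H_i(D')=H_i(D)$ for all $D'$. This proves viability, and the case $D=C$ proves fullness. ∎

## 6. The inductive step

A configuration $C'$ *refines* $C$ if its tower extends that of $C$ and every member $i$ of $C$ persists in $C'$. Persisting means that $F_i$ and $s_i$ are unchanged, $\phi_i'$ lifts $\phi_i$, $K_i'\ge K_i$, and all certificates are retained.

**Proposition 6.** *Let $C$ be viable and full. Let $i$ be a member, $g\in F_i$ and $t>s_i$. Then $C$ has a viable full refinement $C'$ such that:*

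(a) *$g^n\in K_i'$ for some $n\ge1$;*

(b) *either $g\in K_i'$, or else $g\notin N_i'$ and every subgroup $X\le F_i$ that contains $K_i'$ and $g$ and is normalised by $N_i$ contains $N_i'$;*

(c) *member $i$ has a certificate of the form $(R,t)$.*

*Proof.* Each conclusion persists under refinement, and (b) for a smaller $N_i$ implies (b) for the original one. So we may arrange the three conclusions in turn. We impose relations only on member $i$. The other members thus stay full, and Lemma 4(b) applies whenever the current configuration is viable.

**(a)** If the order of the image of $g$ is bounded over all descendants, then a positive power of $g$ lies in $K_i^*$, and we saturate.

Otherwise, pass to a descendant where this order $n$ satisfies $1/n<\lambda_i(C)-s_i$, and impose $g^n$. The result is viable by Lemma 5(a). Pass to a child to restore fullness.

**(b)** If $g\in K_i^*$, saturate. Otherwise pass to a descendant in which $g\notin N$, where $N$ denotes the kernel of member $i$ there. Let $m$ be the rank of the free group $N$. We impose two families of relations, one for each prime.

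*First prime.* Choose a lift, with $\mathbb Z_\ell$-lattice $L$ and $\psi=\psi_i$. The element $g$ acts non-trivially on $L$, and $\psi(N)$ is dense in $L$. So there is $x\in N$ such that $z=[g,x]\in N$ has $\psi(z)\ne0$.

Let $M$ be the kernel of $\psi$ modulo $\ell^a$. Then $M\ge[N,N]$ and $M/[N,N]\cong\mathbb Z^m$. Hence $M$ is the normal closure in $N$ of elements $u_1,\dots,u_c$, where
$$c=\binom m2+m.$$
The point is that $c$ does not depend on $a$.

The order $n$ of $z$ modulo $M$ is a power of $\ell$ that tends to infinity with $a$. Pass to a child with $a$ so large that $n>1$ and $c/n<\lambda_i-s_i$, where $\lambda_i$ is computed before this step. Each $u_jz$ has order $n$ modulo $M$. Impose
$$(u_jz)^n\qquad(1\le j\le c).$$
By Lemma 5(a), the configuration remains viable.

*Second prime.* Choose a lift of this configuration, with lattice $L'$ and $\psi'=\psi'_i$. Now $L'$ is a $\mathbb Z_{\ell'}$-lattice for the other prime $\ell'$. Since $z\notin M$, there is $y\in M$ such that $z'=[z,y]\in M$ has $\psi'(z')\ne0$.

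For each $j$ choose $w_j\in\{u_j,u_jz'\}\subseteq M$ with $\psi'(w_j)\ne0$. The order $n_j$ of $\psi'(w_j)$ modulo $(\ell')^{a'}L'$ is a power of $\ell'$ that tends to infinity with $a'$. Pass to a child with $a'$ so large that $\sum_j1/n_j<\lambda_i-s_i$, with $\lambda_i$ again computed before this step. Impose
$$w_j^{n_j}\qquad(1\le j\le c).$$
The result is viable. Let $C'$ be a child of it.

Let $X$ be as in (b). Then $X\cap N$ is normal in $N$ and contains $K_i'$, $z$ and $z'$. In $N/(X\cap N)$ the imposed relations become $u_j^n=u_j^{n_j}=1$. Since $n$ and $n_j$ are coprime, every $u_j$ lies in $X\cap N$. Thus $X\ge M\ge N_i'$.

**(c)** Put $\varepsilon=(t-s_i)/3$, and let $d$ be the rank of $F_i$. Pass to a descendant of height $k\ge3$ such that $d\delta_k<\varepsilon$ and $V_k\cong(\mathbb Z/n)^r$ with $1/n<\varepsilon$. Here $n$ is a prime power and $r\ge2$. Write $N$ for the current kernel of member $i$.

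Let $W$ be the set of $w\in F_i$ whose image in $Q_k$ lies in $V_k$ and has order $n$. We claim that the classes $[w^n]$, for $w\in W$, span $H_1(N;\mathbb Q)$.

For $u\in N$ and $w\in W$ we have $uw\in W$ and
$$[(uw)^n]-[w^n]=(1+w+\dots+w^{n-1})[u].$$
So the span contains every vector fixed by some $w\in W$. Since $r\ge2$, every linear character of $(\mathbb Z/n)^r$ is trivial on some element of order $n$. Hence these fixed spaces span $H_1(N;\mathbb C)$, which proves the claim.

Choose finitely many of the $w^n$ whose classes span, and impose them one at a time. Each step decreases $\lambda_i$ by at most $1/n<\varepsilon$. After all the steps we would have $\lambda_i=h_i=0$. Stop at the first moment, possibly the initial one, at which $\lambda_i\le s_i+\varepsilon$. At that moment $\lambda_i>s_i$, so the configuration is viable.

Now pass to a descendant with $h_i<s_i+2\varepsilon$, say of height $j\ge k$. There $H_1(N_i/K_i;\mathbb Q)$ is a quotient of $\mathbb Q[Q_j]^d$, by (F4). Therefore
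$$\frac{b_1(N_i/K_i)}{|Q_j|}\le h_i+d(1-\mu_j)<s_i+3\varepsilon=t.$$
Choose a finite $R\subseteq K_i$ with the same span in $H_1(N_i;\mathbb Q)$ as $K_i$. Then $(R,t)$ satisfies (2). Add this certificate and pass to a child. ∎

## 7. Proof of Theorem A

### The profinite group

For each $d\ge2$, let $F(d)$ be free of rank $d$. Choose a sequence $g_{d,1},g_{d,2},\dots$ in which every element of $F(d)$ occurs infinitely often.

Let $\Sigma$ be the countable set of tuples $\sigma=(d;\beta_1,\dots,\beta_n)$ with $d\ge2$, $n\ge1$ and rational numbers $d-1>\beta_1>\dots>\beta_n>0$. Enumerate $\Sigma$ so that each tuple comes after its proper initial segments.

Start with the empty configuration of height $0$. For each $\sigma=(d;\beta_1,\dots,\beta_n)$ in turn, perform the following round. It begins and ends with a viable full configuration.

**Step 1. Add a member named $\sigma$, with floor $\beta_n$.**

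If $n=1$, first pass to a descendant of height $k$ with $(d-1)(1-\delta_k)>\beta_1$. Since $Q_k$ is $2$-generated, there is an epimorphism $F(d)\to Q_k$. Add it as a member, with $K_\sigma=1$ and no certificates. By (F4) it is full, and $\lambda_\sigma\ge(d-1)(1-\delta_k)>\beta_1$.

If $n>1$, add a copy of the current member $(d;\beta_1,\dots,\beta_{n-1})$, including its certificates. Lower the floor of the copy to $\beta_n$.

Forgetting the new member turns descendants of the new configuration into descendants of the old one. So no old $\lambda_j$ decreases. In the case of a copy, forgetting the original instead shows that $\lambda_\sigma>\beta_{n-1}>\beta_n$. The configuration is therefore viable and full.

**Step 2.** Apply Proposition 6 to member $\sigma$, with $g=g_{d,n}$ and $t=\beta_n+1/n$.

**Step 3.** Pass to a descendant of even height, and then to a child. This last extension is by a $p$-group. Take $a$ so large that the new top group $Q$ has order with $q$-part at most $f(|Q|)$.

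The rounds produce an infinite tower. Put $\mathbf G=\varprojlim Q_k$. This is an infinite $2$-generated pro-$\{p,q\}$ group.

### The discrete groups

Fix $d\ge2$ and $\beta\in[0,d-1)$, and put $F=F(d)$. Choose rational numbers $d-1>\beta_1>\beta_2>\cdots$ converging to $\beta$.

Let $K^{(n)}\le N^{(n)}$ be the subgroups attached to member $(d;\beta_1,\dots,\beta_n)$ at the end of its own round. By construction,
$$K^{(n)}\le K^{(n+1)}\le N^{(n+1)}\le N^{(n)}.$$
The epimorphisms of these members are compatible. They define a homomorphism $F\to\mathbf G$ with dense image and kernel $\bigcap_n N^{(n)}$. Put
$$K=\bigcup_nK^{(n)},\qquad\Gamma=F/K,\qquad\Gamma_n=N^{(n)}/K.$$

**Residual finiteness and torsion.** By Proposition 6(b), each $g\notin K$ lies outside some $N^{(n)}$. So $K=\bigcap_n N^{(n)}$. Thus $\Gamma$ is a dense subgroup of $\mathbf G$, and $(\Gamma_n)$ is a residual chain. Step 3 gives assertion 4.

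By Proposition 6(a), $\Gamma$ is a torsion group. It lies in a pro-$\{p,q\}$ group, which gives assertion 3.

**Normal subgroups.** Let $X/K$ be a non-trivial subgroup of $\Gamma$ normalised by some $\Gamma_m$. Choose $n>m$ with $g_{d,n}\in X\setminus K$. When member $(d;\beta_1,\dots,\beta_n)$ is created, its kernel lies in $N^{(m)}$ and so normalises $X$. Proposition 6(b) then gives $X/K\ge\Gamma_n$.

In particular, every non-trivial normal subgroup of $\Gamma$ contains some $\Gamma_n$. Since $\Gamma$ is infinite, so does every finite-index subgroup. Hence $\widehat\Gamma\cong\mathbf G$, and by Lemma 2 the normal subgroups of $\Gamma$ are totally ordered.

A non-trivial normal subgroup of a finite-index subgroup is normalised by some $\Gamma_m$, so it contains some $\Gamma_n$. Thus $\Gamma$ is hereditarily just infinite. This proves assertion 2.

**The $L^2$-Betti number.** A finite set $R\subseteq K$ lies in $K^{(n)}$ for all large $n$. For these $n$, viability gives
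$$\frac{b_1(N^{(n)}/\langle\!\langle R\rangle\!\rangle)}{[F:N^{(n)}]}\ge\frac{b_1(N^{(n)}/K^{(n)})}{[F:N^{(n)}]}>\beta_n>\beta.$$
By (F3), $b_1^{(2)}(\Gamma)\ge\beta$.

For each $m$, member $(d;\beta_1,\dots,\beta_m)$ received a certificate $(R_m,\beta_m+1/m)$ with $R_m\subseteq K$. All later members in our sequence inherit it. So for all $n\ge m$,
$$\frac{b_1(N^{(n)}/\langle\!\langle R_m\rangle\!\rangle)}{[F:N^{(n)}]}<\beta_m+\frac1m.$$
By (F3), $b_1^{(2)}(\Gamma)\le\beta_m+1/m$. Letting $m\to\infty$ gives $b_1^{(2)}(\Gamma)=\beta$. This completes assertion 1 and the proof. ∎
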